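\documentclass[12pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,breaklinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\pd}{pd}

\begin{document}
\title{A short proof of the characterization of $\Z$-equivariantly formal manifolds in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wardenski's criterion for a locally standard $T^{n-1}$-action in general position on a $2n$-manifold to be equivariantly formal over $\Z$. Its main step is a parity statement that follows from Thom--Gysin sequences. The argument is the same for all $n\geq 3$, so it also settles the necessity of the criterion in dimension $8$, which Wardenski left open. For $2n\geq 10$ we then recover the comparison with torus manifolds.
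\end{abstract}

\section{Introduction}
By a theorem of Masuda and Panov \cite{MP}, a torus manifold has no odd integral cohomology exactly when it is locally standard and all faces of its orbit space are acyclic. Ayzenberg and Masuda \cite{AM} found an analogue for actions of $T^{n-1}$ in general position on $2n$-manifolds with connected stabilizers. A related criterion with real coefficients, which involves blowing up the action, is due to Franz \cite{Fr}. Wardenski \cite{W} obtained an integral characterization that allows disconnected stabilizers.

The purpose of this paper is to prove Wardenski's characterization in a simpler way. We write $X^*=X/T$ for orbit spaces and $M_k$ for the union of the orbits of dimension at most $k$. The first half is the sufficient condition.

\begin{theorem}\label{suff}
Let $T=T^{n-1}$ act in general position on a closed manifold $M$ of dimension $2n\geq 6$. Suppose that
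\begin{enumerate}[(a)]
\item each component of $M^H$ contains a $T$-fixed point, for every closed subgroup $H\subset T$;
\item $M^*$ has the integral homology of a sphere;
\item $M_{n-2}^*$ is $(n-3)$-acyclic over $\Z$;
\item the face submanifolds of codimension $4$ are equivariantly formal over $\Z$;
\item the isotropy submanifolds of codimension $2$ are admissible.
\end{enumerate}
Then $M$ is equivariantly formal over $\Z$.
\end{theorem}

Here an isotropy submanifold $Q$ with generic stabilizer $\Z_p$, where $p$ need not be prime, is \emph{admissible} if multiplication by $p$ is bijective on $H_j(Q^*)$ for all $j>0$. The second half is the converse.

\begin{theorem}\label{nec}
Let $T=T^{n-1}$ act in general position on a closed manifold $M$ of dimension $2n\geq 6$. Suppose that
\begin{itemize}
\item $H^{\odd}(M;\Z)=0$;
\item near any point $x$ with finite stabilizer, all stabilizers are trivial or equal to $T_x$.
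\end{itemize}
Then (a)--(e) hold, and $M_k^*$ is $(k-1)$-acyclic for all $k\leq n-2$.
\end{theorem}

In \cite{W}, Theorem \ref{suff} is proved for $2n\geq 8$, with a variant for $2n=6$, and Theorem \ref{nec} for $2n\neq 8$. The proofs there build invariant neighborhoods of the skeleta, extend the action to $T^n$ on them, follow the homology of their boundaries through a sequence of surgeries, and compare with an auxiliary torus manifold. None of this is needed for our proofs of the two theorems. For connected stabilizers, they also do without the sheaf of Atiyah--Bredon complexes used in \cite{AM}.

Instead, we show that $H_T^*(M,M_i)$ lives in degrees congruent to $i+1$ modulo $2$. To see this, we start from the open set $M\setminus M_{n-2}$ and put the face submanifolds back in. Each step shifts degrees by an even number. Disconnected stabilizers do no harm, because their classifying spaces have no odd \emph{integral} cohomology. Parity then splits the long exact sequences of the skeleta, and freeness of $H_T^*(M)$ follows by counting projective dimensions.

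Both tools are classical. Thom--Gysin sequences of a stratification are used in this manner by Atiyah and Bott \cite{AB}, and the dimension count goes back to Atiyah \cite{At}, Bredon \cite{Br74} and Franz and Puppe \cite{FP}. For Theorem \ref{nec} we follow \cite{AM} and \cite{W} in reading off the cohomology of $M^*$ from the lowest degrees of the Atiyah--Bredon sequence.

Section \ref{prelim} collects standard facts, and Sections \ref{local} and \ref{skeleta} describe the slices and the skeleta. Theorems \ref{suff} and \ref{nec} are proved in Sections \ref{secsuff} and \ref{secnec}. Section \ref{sectorus}, on which these proofs do not depend, derives the remaining theorem announced in \cite{W}.

\begin{theorem}\label{torus}
Let $M$ be as in Theorem \ref{nec}, with $2n\geq 10$. There are a closed topological $2n$-manifold $\tilde M$ with a locally standard $T^n$-action and $H^{\odd}(\tilde M;\Z)=0$, and an embedding $T\subset T^n$, such that $M$ and $\tilde M$ have the same labeled GKM graph with respect to $T$. Moreover, $H_T^*(M;\Z)\cong H_T^*(\tilde M;\Z)$ as algebras over $H^*(BT;\Z)$.
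\end{theorem}

As in \cite{W}, we do not claim that $\tilde M$ is smooth. Related descriptions of $H_T^*(M)$ by face rings are given in \cite{AMS,GS26}.

\section{Preliminaries}\label{prelim}
\subsection{Actions in general position}
We keep the standing conventions of \cite{W}. The manifold $M$ is smooth, closed, connected and oriented, the action is smooth and effective, and $M^T$ is finite and nonempty. \emph{General position} means that any $n-1$ of the $n$ weights at a fixed point are linearly independent. We have $M_{-1}=\emptyset$ and $M_{n-1}=M$. An \emph{isotropy submanifold} is a component of $M^H$ for a closed subgroup $H\neq 1$.

Coefficients are $\Z$ unless indicated, and $R=H^*(BT)$. The action is \emph{equivariantly formal} if $H^{\odd}(M)=0$. This is equivalent to $H_T^*(M)$ being free over $R$ \cite[Lemma 2.1]{MP}.

\begin{remark}
We call a space $k$-acyclic if $\tilde H_j=0$ for $j\leq k$, which is how (c) enters the proofs in \cite{W}. The term is sometimes defined with $\tilde H^j$ instead. In Theorem \ref{suff} this makes no difference for $n=3$, nor for $n\geq 5$ by Lemma \ref{spheres}. For $n=4$ the theorem would become false, see Remark \ref{example}.
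\end{remark}

\subsection{Torus manifolds and equivariant formality}
The three parts of the following theorem are \cite[Lemma 2.2]{MP}, a case of \cite[Theorem VII.2.2]{Br72}, and \cite[Theorem 2]{MP}.

\begin{theorem}\label{known}
Let a torus $S$ act smoothly on a closed connected orientable manifold $X$ with $H^{\odd}(X)=0$.
\begin{enumerate}
\item If $H\subset S$ is a subtorus, then each component of $X^H$ has no odd cohomology and contains an $S$-fixed point.
\item If $H\subset S$ has prime order $\ell$, then $H^{\odd}(X^H;\Z_\ell)=0$.
\item If the action is effective and $\dim X=2\dim S$, then it is locally standard, and $X/S$ and all its faces are acyclic.
\end{enumerate}
\end{theorem}

We also use some basic facts on finitely generated graded modules over the regular ring $R=\Z[x_1,\dots,x_{n-1}]$, see \cite[Chapter 1]{BH}. The quotient of $R$ by a regular sequence of length $k$ has projective dimension $\pd=k$ and is supported on primes of height at least $k$. The associated primes of a module with $\pd\leq k$ have height at most $k$, by the Auslander--Buchsbaum formula. Projective graded modules are free.

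\subsection{The Leray spectral sequence}
We use sheaf cohomology \cite{Br97}. It is \emph{taut}: for a closed subset $Y$ of a metrizable space $X$, the group $H^*(X,Y;\mathcal F)$ is the direct limit of the groups $H^*(X,W;\mathcal F)$ over the open neighborhoods $W$ of $Y$.

For an invariant pair $(X,Y)$ in $M$, the map from the Borel construction to the orbit space gives a spectral sequence of $R$-modules
\begin{equation}\label{leray}
E_2^{j,q}=H^j(X^*,Y^*;\HH^q)\ \Longrightarrow\ H_T^{j+q}(X,Y).
\end{equation}
The sheaf $\HH^q$ has stalk $H^q(BT_x)$ at the orbit of $x$, the sheaf $\HH^0$ is constant, and $R$ acts on $E_2$ through the coefficients $\HH^*$.

\section{Local properties of manifolds in general position}\label{local}
In this section we assume (a). The local picture is known, see \cite{A18}, and we recall it in the form we need.

\begin{lemma}\label{slice}
For each $x\in M$ there are $1\leq m\leq n$ and positive integers $c_1,\dots,c_m$ such that
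\[
T_x\cong\{t\in T^m : t_1^{c_1}\cdots t_m^{c_m}=1\},
\]
and the slice at $x$ is $\C^m\times\R^{n-m}$, with $T_x\subset T^m$ acting on $\C^m$ in the standard way and trivially on $\R^{n-m}$.
\end{lemma}
\begin{proof}
At a fixed point, the weights identify $T$ with the kernel of a character of $T^n$. General position says that no exponent of this character is zero, and we make them positive by conjugating coordinates. If $T_x=1$, take $m=c_1=1$.

Otherwise let $C$ be the component of $M^{T_x}$ through $x$, and choose a fixed point $v\in C$. The tangent space of $C$ at $v$ is a coordinate subspace, say $z_1=\dots=z_m=0$. Then $T_x\subset T\cap T^m$. Conversely, $T\cap T^m$ acts trivially on this subspace, hence on $C$, and so it lies in $T_x$. Finally, the normal representation of $T_x$ is constant along $C$.
\end{proof}

A point of the slice at which exactly the coordinates in $I\subset\{1,\dots,m\}$ vanish has stabilizer $T_x\cap T^I$. If $I\neq\emptyset$, this group has dimension $|I|-1$, and $T_x$ maps onto the torus of the remaining coordinates. We read off the following facts.

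Let $C$ be an isotropy submanifold of dimension $2k$, let $T_C$ be the kernel of the action on $C$, and put $C^\circ=C\setminus M_{k-1}$. In a slice, $C$ is given by $z_s=0$ for $s\in I$, where $|I|=n-k$. The $k$-dimensional torus $T/T_C$ acts locally standardly on $C$ and freely on $C^\circ$. Thus $C^*$ is a compact $k$-manifold with corners, with interior $(C^\circ)^*$. The sets $C^\circ$ partition the non-free part of $M$, and there are two kinds of them.
\begin{itemize}
\item If $k\leq n-2$, then $C$ is a \emph{face submanifold} of rank $k$, and we denote it by $F$. It lies in a face submanifold of rank $n-2$. A generic circle in $T_F$ fixes no nonzero normal vector, so it orients the normal bundle. The set $M_k\setminus M_{k-1}$ is the disjoint union of the $F^\circ$ of rank $k$.
\item If $k=n-1$, then $T_C\cong\Z_p$ for some $p\geq 2$, and we denote $C$ by $Q$. The $Q^\circ$ are disjoint closed submanifolds of $M\setminus M_{n-2}$.
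\end{itemize}

The group $T_C$ is the product of a torus and a cyclic group, say of order $g$. For $k\geq 1$ and a suitable basis of $H^2(BT)$ we therefore have
\begin{equation}\label{BT}
H^*(BT_C)=R/(gx_1,x_2,\dots,x_k),\qquad H^{>0}(BT_Q)\cong R/(p,x_2,\dots,x_{n-1}),
\end{equation}
the second up to a shift by $2$. It follows that $\HH^q=0$ for odd $q$. It also follows that $\HH^q$ is a quotient of the constant sheaf $H^q(BT)$, and hence is constant on each $(C^\circ)^*$.

\begin{lemma}\label{orbit}
$M^*$ is a closed topological manifold of dimension $n+1$. Each point has arbitrarily small neighborhoods $V$ with $H^q(V\setminus M_{n-2}^*)=0$ for $q>2$.
\end{lemma}
\begin{proof}
Consider the continuous proper map
\[
\C^m/T_x\to\C\times\bigl(\R^m/\R(1,\dots,1)\bigr),\qquad z\mapsto(w,r)=\bigl(z_1^{c_1}\cdots z_m^{c_m},\,[\,|z_1|,\dots,|z_m|\,]\bigr).
\]
Since $\prod|z_s|^{c_s}$ increases strictly when a common constant is added to the $|z_s|$, every pair $(w,r)$ determines unique values of the $|z_s|$. These and $w$ determine a unique orbit. So the map is a homeomorphism, which proves the first claim.

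In this chart, $M_{n-2}^*$ is the set where $w=0$ and the minimum of the $r_s$ is attained at least twice. Take $V=D\times V'$, where $D$ is a small disk in the $w$-plane and $V'$ is a small convex neighborhood in the other coordinates. Let $V_s'\subset V'$ be the convex set where $r_s$ is the strict minimum. Then $V\setminus M_{n-2}^*$ is the union of $(D\setminus 0)\times V'$ and $\bigsqcup_s D\times V_s'$. Up to homotopy, these two open sets are a circle and $m$ points, and they meet in $m$ circles. Now apply Mayer--Vietoris.
\end{proof}

\section{Equivariant skeleta and orbit spaces}\label{skeleta}
In this section we assume (a), (d) and (e).

\begin{lemma}\label{cells}
Let $C$ be an isotropy submanifold of dimension $2k$. Let $G$ be any abelian group if $k\leq n-2$, and let $G=\Z_p\cong T_C$ if $k=n-1$. Then $H^*(C^*,\partial C^*;G)$ is $G$ in degree $k$ and zero otherwise. Moreover, for $-1\leq i\leq n-2$,
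\[
H^j(C^*,C^*\cap M_i^*;G)=0\qquad\text{unless } j=i+1.
\]
\end{lemma}
\begin{proof}
The space $C^*$ is acyclic with coefficients in $G$. This follows from (d) and Theorem \ref{known}(3) if $k\leq n-2$, and from (e) if $k=n-1$. Hence $C^*$ is orientable, except possibly when $k=n-1$ and $p$ is odd. In that case $T_C$ orients the normal planes of $C$, so $C$ is orientable, and so is the base of the principal torus bundle $C^\circ\to(C^\circ)^*$. The first claim now follows from Lefschetz duality.

Thus $C^*$ is built from $C^*\cap M_i^*$ by attaching $G$-homology cells of dimension greater than $i$, which gives the vanishing for $j\leq i$. For $j\geq i+2$ it holds because $C^*$ is $G$-acyclic and $\dim M_i^*\leq i$.
\end{proof}

Put $N_i=H_T^*(M,M_i)$ and $A_i=H_T^*(M_i,M_{i-1})$, so that $N_{-1}=H_T^*(M)$. There are long exact sequences
\begin{equation}\label{triple}
\cdots\to N_i^d\to N_{i-1}^d\to A_i^d\to N_i^{d+1}\to\cdots.
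\end{equation}

\begin{lemma}\label{modules}
Let $-1\leq i\leq n-2$.
\begin{enumerate}
\item $A_i\cong\bigoplus_F H^{*-i}(BT_F)$, summed over the face submanifolds of rank $i$. In particular, $A_i$ lives in the degrees $i,i+2,\dots$, and $\pd A_i\leq i$ for $i\geq 0$.
\item The spectral sequence \eqref{leray} of $(M,M_{n-2})$ degenerates. Its only terms are
\[
E^{j,0}=H^j(M^*,M_{n-2}^*)\qquad\text{and}\qquad E^{n-1,q}=\textstyle\bigoplus_Q H^q(BT_Q),\quad q>0.
\]
Hence $N_{n-2}$ has a finite filtration by submodules whose quotients are, up to shifts, the modules $H^{>0}(BT_Q)$ and the groups $H^j(M^*,M_{n-2}^*)$, with $R^{>0}$ acting as zero on the latter.
\item $N_i^d\cong H^d(M^*,M_i^*)$ for $d\leq i+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $k\leq n-2$ or $q>0$. By Lemma \ref{cells}, $H^*(M_k^*,M_{k-1}^*;\HH^q)$ is concentrated in degree $k$, where it is the sum of the $H^q(BT_C)$ with $\dim C=2k$. Together with \eqref{BT}, this gives (1) and the $E_2$-term in (2). A nonzero differential in (2) would run from $E^{n-1,q}$ to $E^{n+q,0}$ with $q\geq 2$, but $\dim M^*=n+1$.

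It also follows that $H^j(M^*,M_i^*;\HH^q)=0$ for $j\leq i$ and $q>0$. Since $\HH^1=0$, all terms of \eqref{leray} for $(M,M_i)$ with $q>0$ have total degree at least $i+3$. This proves (3).
\end{proof}

\section{The sufficient condition for equivariant formality}\label{secsuff}
We now assume (a)--(e). The following lemma is the main step.

\begin{lemma}\label{parity}
If $-1\leq i\leq n-2$ and $d\equiv i \pmod 2$, then $H_T^d(M,M_i)=0$.
\end{lemma}
\begin{proof}
By (c) and Lemma \ref{cells}, the space $M_i^*$ is $(i-1)$-acyclic, and its dimension is at most $i$. With (b) we get $H^d(M^*,M_i^*)=0$ for $d\leq i$ and for $d=i+2$. By Lemma \ref{modules}(3), we may therefore assume $d\geq i+4$.

Let $W$ run through the invariant open neighborhoods of $M_i$. For an invariant submanifold $X\subset M$ put
\[
h_T^*(X)=\varinjlim H_T^*(X,X\cap W),\qquad h^*(X^*;\mathcal F)=\varinjlim H^*(X^*,X^*\cap W^*;\mathcal F).
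\]
In the limit, \eqref{leray} becomes a spectral sequence $h^j(X^*;\HH^q)\Rightarrow h_T^{j+q}(X)$. By tautness, $h_T^*(M)=H_T^*(M,M_i)$. Write $U_k=M\setminus M_k$ and $U=U_{n-2}$.

\emph{The non-free strata.} Let $C$ and $G$ be as in Lemma \ref{cells}. Removing the boundary from $C^*$, or from an open subset of it, does not change the cohomology. So by tautness
\begin{equation}\label{strata}
h^j((C^\circ)^*;G)=H^j(C^*,C^*\cap M_i^*;G)=0\qquad\text{unless } j=i+1.
\end{equation}
As $\HH^q$ is constant on $(F^\circ)^*$ and zero for odd $q$, we conclude that $h_T^*(F^\circ)$ vanishes in all degrees congruent to $i$, for every face submanifold $F$.

\emph{The open set $U$.} For $q>0$, the restriction of $\HH^q$ to $U^*$ is a sum of constant sheaves on the closed subsets $(Q^\circ)^*$. By \eqref{strata}, the only term that can contribute to $h_T^d(U)$ is then $h^d(U^*;\Z)$. It lies in an exact sequence
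\[
\varinjlim H^{d-1}(U^*\cap W^*)\to h^d(U^*;\Z)\to H^d(U^*).
\]
By Alexander duality in the homology sphere $M^*$, the right-hand group is $\tilde H_{n-d}(M_{n-2}^*)$. This is zero by (c), as $d\geq 3$. The left-hand group is computed by the Leray spectral sequence of the inclusion $\iota\colon U^*\to M^*$ over $W^*$, whose $E_2$-term in the limit is $H^j(M_i^*;R^q\iota_*\Z)$. This vanishes for $j>i$ by dimension, and for $q>2$ by Lemma \ref{orbit}. Since $d-1>i+2$, the left-hand group is zero as well. Hence $h_T^d(U)=0$.

\emph{Putting the faces back.} For $0\leq k\leq n-2$, the complement of $U_k$ in $U_{k-1}$ is the closed submanifold $\bigsqcup F^\circ$, with $F$ of rank $k$. Its normal bundle is oriented and has rank $2(n-k)$. The limit of the Thom--Gysin sequences of the pairs $(U_{k-1},U_{k-1}\cap W)$ is an exact sequence
\[
\textstyle\bigoplus_F h_T^{d-2(n-k)}(F^\circ)\to h_T^d(U_{k-1})\to h_T^d(U_k).
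\]
We have seen that the first term is zero. Descending induction on $k$ gives $h_T^d(U_{-1})=0$, and $U_{-1}=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
By Lemma \ref{parity}, the modules $N_i$ and $N_{i-1}$ live in degrees of opposite parity. So for $0\leq i\leq n-2$, the sequence \eqref{triple} splits into short exact sequences
\begin{equation}\label{short}
0\to N_{i-1}^*\to A_i^*\to N_i^{*+1}\to 0.
\end{equation}
By (b) and (c), the groups $H^j(M^*,M_{n-2}^*)$ are free abelian: they are $H^{n-2}(M_{n-2}^*)$ for $j=n-1$, $\Z$ for $j=n+1$, and zero otherwise. Hence Lemma \ref{modules}(2) and \eqref{BT} show that $N_{n-2}$ is an iterated extension of quotients of $R$ by regular sequences of length $n-1$. Thus $\pd N_{n-2}\leq n-1$.

If $\pd N_i\leq i+1$, then \eqref{short} and $\pd A_i\leq i$ give $\pd N_{i-1}\leq i$. By descending induction, $N_{-1}=H_T^*(M)$ is projective, and therefore free.
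\end{proof}

\section{The necessary condition for equivariant formality}\label{secnec}
\begin{proof}[Proof of Theorem \ref{nec}]
We check the conditions in turn.

\emph{Conditions (a) and (d).} For (a) it suffices to join each $x\in M$ to a fixed point within $M^{T_x}$. This is clear if $T_x$ is trivial or all of $T$.

Suppose that the identity component $T_x^0$ is nontrivial, and let $F$ be the component of $M^{T_x^0}$ through $x$. By Theorem \ref{known}(1), $F$ has no odd cohomology and contains a fixed point. Its weights there lie in a proper subspace, so they are independent by general position. Hence Theorem \ref{known}(3) applies to the action of $T/T_F$ on $F$ and shows that $T_x/T_F$ is connected. This group is also finite, so $T_x$ fixes $F$. The same use of Theorem \ref{known}(1) proves (d).

If $T_x$ is finite and nontrivial, choose $\Z_\ell\subset T_x$ of prime order, and let $Q$ be the component of $M^{\Z_\ell}$ through $x$. By the second hypothesis, $T_x$ fixes an open subset of $Q$, and hence all of $Q$. By Theorem \ref{known}(2) we have $\chi(Q^T)=\chi(Q)>0$, so $Q$ contains a fixed point.

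\emph{Condition (e).} Let $T_Q\cong\Z_p$ and $S=T/T_Q$, and take coefficients in $\Z_\ell$ for a prime $\ell$ dividing $p$. As $Q$ is a component of $M^{\Z_\ell}$, it has no odd cohomology, so $H_S^*(Q)$ is free over $H^*(BS)$. The stabilizers of $S$ on $Q$ are connected. By the localization theorem, $H_S^*(Q)\to H_S^*(Q^S)$ is therefore injective. The map $H^*(Q^*)\to H_S^*(Q)$ is also injective, because its composite with the restriction to $H_S^*(Q^\circ)=H^*((Q^\circ)^*)$ is an isomorphism. So $H^*(Q^*)$ injects into $H_S^*(Q^S)$. This map factors through the ordinary cohomology of the finite set $Q^S$. Thus $Q^*$ is $\Z_\ell$-acyclic for every such $\ell$, which is (e).

\emph{Condition (b).} Section \ref{skeleta} now applies. We run the induction of Section \ref{secsuff} upwards, as in \cite{FP}, starting from $\pd N_{-1}=0$. Suppose that $\pd N_{i-1}\leq i$, where $0\leq i\leq n-2$. Then the associated primes of $N_{i-1}$ have height at most $i$. On the other hand, $N_i$ is supported on primes of height greater than $i$, by \eqref{triple}, \eqref{BT} and Lemma \ref{modules}(1),(2). So $N_i\to N_{i-1}$ is zero, \eqref{short} is exact, and $\pd N_i\leq i+1$.

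By \eqref{short}, $N_i$ lives in the degrees $i+1,i+3,\dots$, and this holds for $i=-1$ too. Lemma \ref{modules}(3) yields
\begin{equation}\label{low}
H^d(M^*,M_i^*)=0\qquad\text{for } d\leq i \text{ and for } d=i+2\qquad(-1\leq i\leq n-2).
\end{equation}
As $H^{i+2}(M^*,M_i^*)$ surjects onto $H^{i+2}(M^*)$, we get $H^d(M^*)=0$ for $1\leq d\leq n$. In particular $H_1(M^*)=0$. So the closed $(n+1)$-manifold $M^*$ is orientable, and it is a homology sphere.

\emph{Condition (c).} From (b) and \eqref{low} we get $\tilde H^j(M_{n-2}^*)=0$ for $j\leq n-3$. By universal coefficients, it remains to show that
\[
H^{n-2}(M_{n-2}^*)\cong H^{n-1}(M^*,M_{n-2}^*)\cong N_{n-2}^{n-1}
\]
is torsion free. Suppose that $a$ is an element of prime order $\ell$, and let $\xi\in H^2(BT)$. In the spectral sequence of Lemma \ref{modules}(2), multiplication by $\xi$ from $E^{n-1,0}$ to $E^{n-1,2}$ factors through the torsion free group $\bigoplus_Q H^{n-1}(Q^*,\partial Q^*)$. So $\xi a$ lies in $E^{n+1,0}\cong\Z$, and $\xi a=0$ because it is torsion. Thus the annihilator of $a$ is the prime $(\ell,R^{>0})$ of height $n$. This contradicts $\pd N_{n-2}\leq n-1$, and (c) follows.

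Finally, $M_{n-2}^*$ arises from $M_k^*$ by attaching homology cells of dimension greater than $k$. So $M_k^*$ is $(k-1)$-acyclic.
\end{proof}

\begin{remark}\label{example}
For $n=4$, condition (c) cannot be weakened to $\tilde H^0=H^1=0$. The $3$-cells of the decomposition of $\R P^3$ dual to a barycentric subdivision carry a proper coloring with four colors. In $\R P^3\times[0,1]\times T^4$, collapse the $s$-th circle over the cells of color $s$ in $\R P^3\times 0$. This gives a locally standard $T^4$-manifold with boundary, whose quotient by $T=\{t_1t_2t_3t_4=1\}$ is $\R P^3\times D^2$. Embed $\R P^3\times D^2$ in $S^5$, and glue in the product of its complement with $T$.

The resulting manifold $M$ has connected stabilizers and satisfies (a), (b), (d) and (e). The space $M_2^*$ is a $2$-skeleton of $\R P^3$, so it has $\tilde H^0=H^1=0$ but $H_1=\Z_2$. By Theorem \ref{nec}, $M$ is not equivariantly formal.
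\end{remark}

\section{GKM graphs and torus manifolds}\label{sectorus}
Let $n\geq 5$ and $Z=M_{n-2}^*$. For the next two lemmas we assume only (a), (d) and $\tilde H^j(Z)=0$ for $j\leq n-3$. In particular $H_1(Z)=0$. The GKM graph of $M$ is $\Gamma=M_1^*$, with each edge labeled by its weight up to sign.

Let $\Lambda$ be the character group of $T$, and let $\Lambda_F\subset\Lambda$ be that of $T/T_F$. The weights of $F$ at any of its vertices form a basis of $\Lambda_F$. The first lemma extends the labeling to $T^n$. This result appears in \cite{W} and \cite{GS25}, and the idea of using that $\pi_1(M_2^*)$ is perfect is due to Goertsches and Solomadin \cite{GS25}.

\begin{lemma}\label{labels}
There are a lattice $L$ of rank $n$, a surjection $\rho\colon L\to\Lambda$, and sublattices $L_F\subset L$ mapped isomorphically onto $\Lambda_F$, with the following property. For each vertex $v$, the lattice $L$ is the direct sum of the $L_e$ over the edges $e$ at $v$, and if $v\in F$, then $L_F$ is the sum over those edges that belong to $F$.
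\end{lemma}
\begin{proof}
Put $L_v=\bigoplus_{e\ni v}\Lambda_e$. The sum map $\rho_v\colon L_v\to\Lambda$ is onto, with kernel $\Z$. For $v\in F$, it maps the summand $L_{v,F}$ spanned by the edges of $F$ isomorphically onto $\Lambda_F$. For an edge $e$ from $v$ to $v'$, the isomorphisms $L_{v,F}\cong\Lambda_F\cong L_{v',F}$, for the rank $2$ faces $F$ containing $e$, fit together to an isomorphism $L_v\to L_{v'}$ over $\Lambda$. It takes $L_{v,F}$ to $L_{v',F}$ for every face $F$ containing $e$. We obtain a local system on $\Gamma$, and it suffices to show that it is trivial.

The monodromy around a rank $2$ face preserves $L_{v,F}$ for each rank $3$ face $F$ containing it. As $n\geq 5$, these sublattices span $L_v$. Since $\rho_v$ is injective on each of them, this monodromy is the identity. The faces of rank $2$ have disks as orbit spaces, so the monodromy group is a quotient of the perfect group $\pi_1(M_2^*)$. It also lies in the group of automorphisms of $L_v$ over $\Lambda$, which is the solvable group $\Z^{n-1}\rtimes\{\pm1\}$. Hence it is trivial.
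\end{proof}

Let $K\subset L$ be the sum of $n-1$ of the lattices $L_e$ at a vertex $v$. Let $\Sigma$ be the component through $v$ of the union of all $F^*$ with $L_F\subset K$. If $e$ is an edge of $\Sigma$ at $v$, then $K$ is a sum of lattices $L_F$ of rank $2$ faces containing $e$. So $K$ is a sum of $n-1$ edge lattices at the other end of $e$ too, and hence at every vertex of $\Sigma$.

It follows that a face of rank $n-m$ lies in exactly $m$ of the sets $\Sigma$. Near an interior point of such a face, Lemma \ref{slice} identifies $Z$ with
\begin{equation}\label{chart}
\R^{n-m}\times\{r\in\R_{\geq 0}^m : \text{at least two coordinates of } r \text{ vanish}\},
\end{equation}
and the sets $\Sigma$ are the parts where $r_s=0$, for $s=1,\dots,m$. Each part is a copy of $\R^{n-m}\times\partial\R_{\geq 0}^{m-1}$. So every $\Sigma$ is a closed connected topological $(n-2)$-manifold.

\begin{lemma}\label{spheres}
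Every $\Sigma$ is a homology sphere, and $Z$ is $(n-3)$-acyclic.
\end{lemma}
\begin{proof}
The second factor of \eqref{chart} is the cone on the $(m-3)$-skeleton of an $(m-1)$-simplex. So the local homology of $Z$ is concentrated in degree $n-2$, where it forms a sheaf $\mathcal K$. The local homology spectral sequence (see \cite[Chapter V]{Br97}, and \cite{AM} for its use on $Z$) gives $H^j(Z;\mathcal K)\cong H_{n-2-j}(Z)$.

A stalk of $\mathcal K$ is generated by the local orientation classes of the $m$ manifolds $\Sigma$ through the point, subject to one relation whose coefficients are all $\pm1$. Hence the sum of the orientation sheaves of the $\Sigma$ maps onto $\mathcal K$. The kernel is a local system of rank one on $Z$, which restricts to the orientation sheaf on each $\Sigma$. It is constant because $H_1(Z)=0$. So every $\Sigma$ is orientable, and for $1\leq j\leq n-3$ we have exact sequences
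\[
0=H^j(Z)\to\textstyle\bigoplus_\Sigma H^j(\Sigma)\to H_{n-2-j}(Z)\to H^{j+1}(Z).
\]
For $j=1$, this identifies the torsion free group $\bigoplus H^1(\Sigma)$ with the finite group $H_{n-3}(Z)$, so both vanish. For $j\geq 2$ we already know that $H_{n-2-j}(Z)=0$, so $H^j(\Sigma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
By Theorem \ref{nec}, both lemmas apply. We use that a closed topological manifold of dimension at least $3$ with the homology of a sphere bounds a compact contractible topological manifold \cite{Ke,Fre,FQ}; see also \cite{AG}. Such fillings are used in the same way in \cite{Da} and \cite{W}.

Attach a contractible manifold $D_\Sigma$ to $Z$ along each $\Sigma$. By \eqref{chart} and the existence of collars, the result is locally $\R^{n-m}\times\partial\R_{\geq 0}^m$, so it is a closed $(n-1)$-manifold. It is $(n-3)$-acyclic, and hence a homology sphere by Poincar\'e duality. Let $P$ be a contractible manifold that it bounds. Then $P$ is a topological manifold with corners whose facets are the $D_\Sigma$, and all its faces are acyclic.

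The map $\rho$ embeds $T$ in $T^n=\Hom(L,S^1)$. Form $\tilde M$ from $P\times T^n$ by collapsing the circle $\Hom(L/K,S^1)$ over $D_\Sigma$, where $K$ is the lattice that defines $\Sigma$. The $n$ circles at a vertex give a product decomposition of $T^n$, so $\tilde M$ is a closed locally standard $T^n$-manifold. It is orientable because $P$ is. Its graph is $\Gamma$, labeled by the generators of the $L_e$. So $\tilde M$ and $M$ have the same $T$-stabilizers and the same labeled graph for $T$.

Next consider the Leray spectral sequence of $\tilde M\to P$ with coefficients in a field (compare \cite{A14}). Its $q$-th coefficient sheaf is constant on each open face and zero on the faces of dimension less than $q$. As the faces are homology cells, $E_2^{j,q}=0$ for $j<q$. A class of odd degree $d$ thus has filtration at least $(d+1)/2$. The product of two classes of complementary odd degrees has filtration at least $n+1>\dim P$, so it is zero. By Poincar\'e duality, $H^{\odd}(\tilde M)$ vanishes over every field, and hence over $\Z$.

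Finally we use the integral Chang--Skjelbred lemma \cite[Corollary 2.2]{FP}. It says that if $X$ is a compact topological $T$-manifold, $H_T^*(X)$ is free over $R$, and each stabilizer outside $X_1$ lies in a proper subtorus, then restriction identifies $H_T^*(X)$ with the image of $H_T^*(X_1)\to H_T^*(X_0)$. This applies to $M$ and $\tilde M$, since their stabilizers have cyclic component groups. The pairs $(M_1,M_0)$ and $(\tilde M_1,\tilde M_0)$ are determined by the labeled graph, so $H_T^*(M)\cong H_T^*(\tilde M)$.
\end{proof}

\end{document}
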